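\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsfonts}
\usepackage{hyperref}

\title{The Diameter of the Graph of Reduced Words in Type $D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\Con}{\mathsf{C}}

\begin{document}

\begin{abstract}
Reiner and Roichman showed that in types $A$ and $B$ the graph of
reduced words of the longest element has diameter equal to the number
of rank two root subsystems. They asked whether the same holds in type
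$D$. We show that it does not. For all large $n$ the diameter in type
$D_n$ is greater, by an amount that grows at least linearly in $n$.
\end{abstract}

\maketitle

\section{Introduction}

Any two reduced words of an element of a Coxeter group are connected by
braid moves \cite{T}. For the longest permutation in $S_n$, Dehornoy and
Autord showed that the number of moves required in the worst case has
order $n^4$ \cite{DA}. Reiner and Roichman found the exact number, in
type $B$ as well as in type $A$ \cite{RR}. Their formula makes sense for
every finite Coxeter group, and it is always a lower bound. Type $D$ is
the one infinite family for which they could not decide whether this
bound is attained.

We prove that it is not attained. The reason is a feature that separates
type $D$ from type $B$: the coordinates $x_s$ are not roots, so a
coordinate may change sign three times along a minimal gallery. Each
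such coordinate forces a binary choice on any sequence of braid moves
that attains the bound. We build a gallery for which every system of
choices is contradictory.

\subsection{Graphs of reduced words}
\label{SS:graphs}
Let $W$ be a finite Coxeter group with longest element $w_0$. Let $G(W)$
be the graph on the reduced words of $w_0$ whose edges are the braid
moves, commutations included. Let $L_2(W)$ be the set of intersections
of reflecting hyperplanes that have codimension two. We call its
elements \textit{flats}. The roots vanishing on a flat form a subsystem
of rank two.

We recall some standard facts; see \cite[\S\S 2--3]{RR}. Fix a chamber
$C$. Reduced words of $w_0$ correspond to minimal galleries from $C$ to
$-C$. Such a gallery $r$ is determined by the order in which it crosses
the hyperplanes. A braid move reverses a consecutive block of this
order, consisting of the hyperplanes that contain one flat. The
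\textit{opposite} gallery $-r$ crosses all hyperplanes in the reverse
order. Thus a path from $r$ to $-r$ uses every flat an odd number of
times, and
\begin{align}
\label{E:lower}
\diam\, G(W)\ge |L_2(W)|.
\end{align}

\subsection{Known cases}
Equality holds in \eqref{E:lower} in types $A_n$, $B_n$, $I_2(m)$, $H_3$
and $D_4$ \cite{RR}. Reiner and Roichman list the types $D_n$ with
$n\ge5$ as unknown. In that case
\[
|L_2(D_n)|=\tfrac16\, n(n-1)(3n^2-11n+13).
\]
Gaetz and Gao \cite[\S 5]{GG} took up the question. They checked by
computer that the method of \cite{RR}, which needs a so-called
$L_2$-accessible word, fails for $D_5$. They also proved
$\diam\, G(D_n)\le |L_2(D_n)|+O(n^3)$.

\subsection{Solution for type $D$}
Our result is the following.

\begin{theorem}
\label{T:main}
There is an integer $n_0<2^{103}$ such that for all $n\ge 4$,
\[
\diam\, G(D_n)\ \ge\ |L_2(D_n)|+2\lfloor n/n_0\rfloor .
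\]
In particular \eqref{E:lower} is strict in type $D_n$ for all $n\ge n_0$.
\end{theorem}

The proof exhibits a word $r$ at this distance or more from $-r$. It
uses no computer calculation.

\subsection{Related and future works}
A path of length $|L_2|$ from $r$ to $-r$ is an allowable sequence in
the sense of Goodman and Pollack, and so gives an arrangement of
pseudolines; see \cite[Chapter 6]{OM}. This translation appears in
\cite[\S 2]{RR}. There it is applied to an oriented matroid of
Richter-Gebert \cite{RG} for which the analogue of \eqref{E:lower} is
strict. The same paper reports a computation of Edman showing
strictness for a cyclic arrangement of eight hyperplanes. Neither
example comes from a Coxeter group. For elements other than $w_0$, see
\cite{DK,GG,RR}.

We have not tried to make $n_0$ small. We do not determine the least $n$
for which equality fails, the true order of the excess, or what happens
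in the remaining exceptional types.

\section{Motions and fillings}

\subsection{Motions}
Let $I$ be a finite set, whose elements are called \textit{strands}. We
use the same letter $s$ for a strand and for the corresponding
coordinate on $\R^I$. The roots of type $D$ are then $\pm s\pm u$ for
$s\ne u$. Each strand has a \textit{height} $H(s)>2$, and the heights
are distinct.

\begin{definition}
A \textit{motion} is a piecewise linear path $\gamma$ in $\R^I$ from $H$
to $-H$ which consists of finitely many \textit{moves}, with the
following properties.
\begin{itemize}
\item In each move one strand travels monotonically and the others rest.
\item Between moves the numbers $|s|$ are distinct, nonzero, and outside
$[1,2]$.
\item Every move goes downward, except that the strand of least absolute
value may go from $-\epsilon$ to $\epsilon$ for some $0<\epsilon<1$.
Such a move is a \textit{wiggle}.
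\end{itemize}
Pauses between moves are allowed and ignored. The motion is
\textit{reduced} if every root vanishes exactly once along it.
\end{definition}

Two hyperplanes are never crossed at the same time. Hence a reduced
motion determines a minimal gallery $r(\gamma)$ from a chamber to its
negative.

Each strand has one move from above $2$ to below $1$, its
\textit{entry}, and one move from above $-1$ to below $-2$, its
\textit{exit}. These may be the same move. We say $s$ \textit{passes}
$u$ when $s-u$ changes from positive to negative. No root vanishes
during a wiggle, so each root $s+u$ automatically vanishes only once.
Therefore:
\begin{align}
\label{E:criterion}
\text{$\gamma$ is reduced if no strand ever passes a strand of greater height.}
\end{align}

\subsection{Fillings}
Let $\Delta$ be a disc.

\begin{definition}
A \textit{filling} of a reduced motion $\gamma$ is a piecewise linear
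map $\Delta\to\R^I$ whose boundary loop is $\gamma$ followed by
$-\gamma$, such that:
\begin{enumerate}
\item[(F1)] The zero set of each root is a simple arc joining its two
zeros on $\partial\Delta$. It is called the \textit{wall} of the root.
\item[(F2)] The walls of two nonproportional roots meet in exactly one
point.
\item[(F3)] The zero set of each coordinate is a compact $1$-manifold
which meets $\partial\Delta$ exactly in its endpoints.
\end{enumerate}
\end{definition}

Given a filling, we regard strands and roots as functions on $\Delta$.
By (F2), applied to $s+u$ and $s-u$, there is exactly one point where
$s=u=0$. We denote it by $[s,u]$.

\begin{lemma}
\label{L:filling}
If $r(\gamma)$ and $-r(\gamma)$ are at distance $|L_2|$, then $\gamma$
has a filling.
\end{lemma}
\begin{proof}
A path of this length uses each flat once. Draw its wiring diagram in a
rectangle, with one wire for each hyperplane, with $r(\gamma)$ along the
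top and $-r(\gamma)$ along the bottom. Any two wires cross exactly once.
Collapse the two vertical sides to points to obtain $\Delta$. The wires
cut $\Delta$ into polygonal cells. The cells, the edges of wires, and
the crossings correspond to chambers, facets, and faces of codimension
two of the reflection arrangement, compatibly with incidence.

Map $\partial\Delta$ by $\gamma$ and $-\gamma$. Map each crossing, the
midpoint of each edge of a wire, and a center of each cell to a generic
point of the corresponding relatively open face. Extend linearly along
the wires, and then by coning each cell from its center. The faces are
convex, so every root vanishes exactly on its wire. This gives (F1) and
(F2).

The coordinate $s$ is nonzero at all vertices of this triangulation
except the crossings $[s,u]$. On the four edges at such a crossing its
signs are $+,+,-,-$ in cyclic order. It is positive in the cell between
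the first two edges and negative in the cell between the last two. So
exactly two branches of its zero set leave the crossing. This gives
(F3).
\end{proof}

\subsection{Wigglers and their colors}

\begin{definition}
A strand $j$ is a \textit{wiggler} if its entry ends at some
$-\epsilon\in(-1,0)$, its next move is a wiggle, the move after that is
its exit, and the other strands fall into three nonempty classes:
\begin{itemize}
\item for $\eta=\pm$, a class $A^\eta(j)$ of strands which enter and
exit while $j$ rests at $\eta\epsilon$, and stay in
$(-\epsilon,\epsilon)$ between these moves;
\item a class of \textit{outsiders}, which do not vanish from the entry
of $j$ to its exit.
\end{itemize}
The members of $A^-(j)\cup A^+(j)$ are the \textit{descendants} of $j$.
\end{definition}

If $p\in A^-(j)$, the root $j+p$ vanishes during the entry of $p$. If
$p\in A^+(j)$, it vanishes during the exit of $p$. If a descendant $p$
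of $j$ is itself a wiggler, then its descendants are descendants of $j$,
while $j$ and the outsiders of $j$ are outsiders of $p$.

\begin{example}
Let $j,p,q,u$ have heights $3,4,5,6$. The six moves
\[
j\to-\tfrac12,\quad p\to-4,\quad j\to\tfrac12,\quad q\to-5,\quad
j\to-3,\quad u\to-6
\]
form a reduced motion. The strand $j$ is a wiggler with $A^-(j)=\{p\}$,
$A^+(j)=\{q\}$ and outsider $u$.
\end{example}

\begin{lemma}
\label{L:color}
Fix a filling and a wiggler $j$. There is a sign $\sigma(j)$, the
\emph{color} of $j$, such that for every outsider $u$ and every
$p\in A^\eta(j)$:
\begin{enumerate}
\item[(a)] The sign of $p$ at $[j,u]$ is $\sigma(j)$.
\item[(b)] The sign of $u$ at $[j,p]$ is $\eta\,\sigma(j)$ times the
sign that $u$ has in $\gamma$ between the entry and the exit of $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
The coordinate $j$ has six zeros on $\partial\Delta$. At each of them
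record three signs: the common sign of the members of $A^-(j)$, that of
the members of $A^+(j)$, and $+$ or $-$ according as the outsiders have
the signs named in (b) or the opposite ones. In cyclic order we get
\[
{+}{+}{+},\quad {-}{+}{+},\quad {-}{-}{+},\quad
{-}{-}{-},\quad {+}{-}{-},\quad {+}{+}{-}.
\]
By (F3) these six points are joined in pairs by three disjoint arcs on
which $j=0$. A strand $s\ne j$ vanishes on these arcs only at $[j,s]$.
So each of the three signs differs at the two ends of at most one arc.
The six triples are distinct, so each arc changes exactly one sign.
This leaves two pairings. The first is
\[
\{{+}{+}{-},\,{+}{+}{+}\},\qquad
\{{-}{+}{+},\,{-}{-}{+}\},\qquad
\{{-}{-}{-},\,{+}{-}{-}\},
\]
and the second is its negative. The point $[j,s]$ lies on the arc that
changes the sign of the class of $s$, and strands of the other two
classes do not vanish on that arc. So (a) and (b) hold with
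$\sigma(j)=+$ for the first pairing and $\sigma(j)=-$ for the second.
\end{proof}

\begin{remark}
\label{R:symmetry}
Composing a filling with the half-turn of $\Delta$ and negating it gives
a filling of the same motion in which all colors are reversed.
\end{remark}

\section{Properties of fillings}
In this section a reduced motion and a filling of it are fixed. Each
wall is oriented so that it \textit{starts} at its endpoint on $\gamma$.
By (F2), every other root changes sign exactly once along a wall. We use
this without further comment.

\begin{lemma}
\label{L:triangle}
Let $\alpha_1,\alpha_2,\alpha_3$ be roots that change from positive to
negative along $\gamma$, in this order. There cannot be both a point
with $\alpha_1,\alpha_3\ge0\ge\alpha_2$ and a point with
$\alpha_1,\alpha_3\le0\le\alpha_2$, unless all three roots vanish at one
of them.
\end{lemma}
\begin{proof}
Two walls cross where they meet. So near the two points we would find
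the strict sign patterns $+-+$ and $-+-$. The other six patterns occur
on $\partial\Delta$. But three arcs meeting pairwise once cut a disc
into at most seven regions.
\end{proof}

\begin{lemma}
\label{L:dominate}
Let $j,p,j',p'$ be wigglers of color $+$ such that $p\in A^+(j)$, the
strand $j'$ is a descendant of $p$, and $p'\in A^-(j')$. Suppose two
strands $m,m'$ enter after $j$ exits. Let $q$ be a descendant of $p'$
and $u$ an outsider of $j$, such that each of the roots $q\pm u$
vanishes during the entry or the exit of $q$. Then $q>|u|$ on the wall
of $j+p$, from the point $[j,p]$ onward.
\end{lemma}
\begin{proof}
Let $\tilde u$ be whichever of $\pm u$ is positive between the entry and
the exit of $j$. The roots
\[
j'+p',\qquad q-\tilde u,\qquad m+m'
\]
vanish in this order. By Lemma~\ref{L:color}, at $[j',p']$ we have $q>0$
and $\tilde u,m,m'<0$. So the three roots have signs $(0,+,-)$ there. By
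the same lemma, at $[j,p]$ the values of $j',p',\tilde u,m,m'$ are all
positive. Lemma~\ref{L:triangle} now gives $q>\tilde u>0$ at $[j,p]$.

The wall of $j+p$ starts at the exit of $p$, when both $q+u$ and $q-u$
are already negative. Both are positive at $[j,p]$, so they stay
positive from there on.
\end{proof}

\begin{definition}
A \textit{chain} is a sequence $(n_1,\dots,n_8)$ of wigglers, each a
descendant of the previous one, with
\[
n_2\in A^+(n_1),\quad n_4\in A^-(n_3),\quad
n_6\in A^+(n_5),\quad n_8\in A^-(n_7).
\]
It has \textit{color} $c$ if all eight members have color $c$.
\end{definition}

Two chains of the same color force a point with prescribed inequalities.
This is the main step of the proof, and it will be used twice.

\begin{proposition}
\label{P:key}
Let $(d_1,\dots,d_8)$ and $(n_1,\dots,n_8)$ be chains of color $+$ such
that $d_1$ exits before $n_1$ enters. Let $y$ be a descendant of $d_8$
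and let $w,b$ be outsiders of $d_1$. Assume:
\begin{enumerate}
\item[(K1)] The roots $y\pm w$ vanish during the entry or exit of $y$.
For $i=5,6$ the roots $d_i\pm b$ vanish during the entry or exit of
$d_i$.
\item[(K2)] When $d_6$ exits, $n_3<w$ and $n_4<w$.
\item[(K3)] For $i=3,4$ the root $n_i-y$ vanishes during the exit of
$n_i$.
\item[(K4)] When $n_4$ enters, $d_5+w>0$ and $d_6+w>0$.
\end{enumerate}
Then there is a point $O\in\Delta$ at which $d_5+d_6>0$, $\,w<-|b|$, and
every descendant of $n_4$ is positive.
\end{proposition}
\begin{proof}
Put $g=d_1+d_2$, $k=d_5+d_6$ and $h=n_3+n_4$. Let $O$ be the common
point of the walls of $g$ and $h$, and $O'$ that of the walls of $k$ and
$h$. Signs of strands at points $[\,\cdot\,,\cdot\,]$ are read from
Lemma~\ref{L:color}. We proceed in four steps.
\begin{itemize}
\item \textbf{At $[d_5,d_6]$ we have $n_3>w$ and $n_4>w$.}
Let $i\in\{3,4\}$. By (K3) the roots $d_7+d_8$, $\,n_i-y$, $\,n_1+n_2$
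vanish in this order. At $[n_1,n_2]$ the strands $d_7,d_8,y$ are
negative and $n_i$ is positive, so the signs of the three roots are
$(-,+,0)$. At $[d_5,d_6]$ the first and third roots are positive. By
Lemma~\ref{L:triangle}, $n_i>y$ there. By (K1) and
Lemma~\ref{L:dominate}, applied to $d_5,\dots,d_8$, also $y>|w|$ there.

\item \textbf{At $O'$ we have $d+w<0$ for some $d\in\{d_5,d_6\}$.}
Follow the wall of $k$. By (K2) and the previous step, $n_3-w$ and
$n_4-w$ are positive from $[d_5,d_6]$ onward. The root $h$ is positive
at the start and at $[d_5,d_6]$, so $O'$ comes later. At $O'$ we have
$n_3=-n_4$, and hence $w<0$. Since $d_5=-d_6$ at $O'$, we can choose $d$
with $d\le0$ there.

\item \textbf{At $O$ we have $k>0$ and $w<-|b|$.}
On the wall of $g$, the root $h$ is positive at the start and at
$[d_1,d_2]$, so $O$ comes later. By (K1) and Lemma~\ref{L:dominate},
applied to $d_1,\dots,d_4$, both $d_5$ and $d_6$ exceed $|b|$ at $O$. In
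particular $k>0$ there. Now follow the wall of $h$. At its start $k<0$,
so $O$ comes after $O'$. The root $d+w$ is positive at the start by (K4)
and negative at $O'$. Hence it is negative at $O$, and $w<-d<-|b|$
there.

\item \textbf{At $O$ every descendant $q$ of $n_4$ is positive.}
Stay on the wall of $h$. The root $g$ is negative at the start. It is
positive at $[n_3,n_4]$ because $n_4\in A^-(n_3)$. So $O$ lies between
these two points. At both of them $q+n_4$ and $q-n_4$ are positive. So
they are positive at $O$, and so is $q$. \qedhere
\end{itemize}
\end{proof}

\section{The construction}
We define a motion $T$ and an operation $\Con$ on motions built from
copies of $T$. The final example will be $\Con(\Con(T))$. Positions that
are not specified exactly are chosen generically.

\subsection{The tree}
The strands of $T$ are the vertices of the complete binary tree with
$2^{15}$ leaves. Heights increase in preorder. To \textit{run} a leaf
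$s$, move it to $-H(s)$. To run an internal vertex $s$ of depth
$k\in\{0,\dots,14\}$, do the following:
\begin{center}
move $s$ to $-2^{-k-3}$, run its left child, wiggle $s$,\\
run its right child, move $s$ to $-H(s)$.
\end{center}
The motion $T$ consists of running the root. Each strand passes only
strands that precede it in preorder, so $T$ is reduced.

A \textit{slot} is the moment just after a leaf has been run. At that
moment all ancestors of the leaf rest in $(-1,1)$. The slots of a larger
motion are the slots of all the copies of $T$ in it, ordered by time.

\subsection{The strands of $\Con(B)$}
Let $B$ be a reduced motion with slots. A \textit{unit} consists of
three strands $j,z,i$, of increasing height, and two copies $T^-,T^+$ of
$T$. The slots of $T^-$ precede those of $T^+$. We take
\begin{itemize}
\item one unit of \textit{level} 1;
\item a unit $U_\lambda$ of level 2 for each slot $\lambda$ of level 1;
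\item a unit $U_\mu$ of level 3 for each slot $\mu$ of level 2.
\end{itemize}
The units are ordered with level 3 first and level 1 last. Within a
level they are ordered like the slots that index them.

A slot $\nu$ \textit{guards} a slot $\lambda$ if $\nu$ belongs to
$U_\lambda$, or to $U_\mu$ for some slot $\mu$ of $U_\lambda$. The
\textit{type} of $(\lambda,\nu)$ is $12$, $13$ or $23$, according to the
levels of the two slots. Among pairs of one type, $\lambda$ is a weakly
increasing function of $\nu$.

For each $e\in\{0,13,12,23\}$ we take a copy $B_e$ of $B$. For each slot
$\tau$ of $B$ we also take a strand $y_e(\tau)$ and a set of strands
$W_e(\tau)$, where
\begin{align*}
W_0(\tau)&=\{a(\lambda,\tau)\mid \text{$\lambda$ is a slot of a unit}\},\\
W_e(\tau)&=\{v(\lambda,\nu,\tau)\mid
 \text{$\nu$ guards $\lambda$, and $(\lambda,\nu)$ has type $e$}\}
 \qquad (e\neq0).
\end{align*}
These are called $a$-strands and $v$-strands. Let $Z_e$ consist of all
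the $y_e(\tau)$ and all members of the sets $W_e(\tau)$. If
$\tau_1<\tau_2<\dotsb$ are the slots of $B$, the heights in $Z_e$ are
ordered by
\[
y_e(\tau_1)>W_e(\tau_1)>y_e(\tau_2)>W_e(\tau_2)>\dotsb.
\]
Let $J$ consist of the strands $j,z,i$ of all units, and let $X_l$
consist of the tree vertices of the units of level $l$. These sets
occupy disjoint intervals of heights, in the order
\begin{align}
\label{E:heights}
J<B_0<Z_0<X_1<B_{13}<Z_{13}<B_{12}<Z_{12}<X_2<B_{23}<Z_{23}<X_3.
\end{align}
To fit $B_e$ into its interval we \textit{rescale} $B$. That is, we
apply to all coordinates an odd increasing piecewise linear bijection of
$\R$ which fixes $[-1,1]$ pointwise and sends $[2,\max H]$ into that
interval. This does not affect the sign of any root or coordinate.

\subsection{The moves of $\Con(B)$}
The strands of the $B_e$ and the strands $y_e(\tau)$ are
\textit{early}. They enter and exit in Phase~1. All other strands are
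\textit{late}. They enter and exit in Phase~2, in an order fixed by the
description of that phase. For late strands write $s\prec u$ if $s$
enters before $u$.

We maintain a set of late strands, the \textit{queue}. A strand leaves
the queue when it enters. To \textit{lower} the queue into an unoccupied
interval below it, move its members there one at a time in the order
$\prec$, each stopping above the previous one.

\medskip\noindent\textbf{Phase 1.}
At first the queue is $X_3$. Perform the motions $B_{23}$, $B_{12}$,
$B_{13}$, $B_0$ in this order. Add $X_2$ to the queue before $B_{12}$,
and add $X_1$ before $B_0$. At each slot $\tau$ of $B_e$, interrupt
$B_e$ to do the following.
\begin{itemize}
\item \textbf{Drop}: Move $y_e(\tau)$ to $-H(y_e(\tau))$.
\item \textbf{Lower}: If $e=0$, add $W_0(\tau)$ to the queue. In all
cases, lower the queue into the gap just below the heights of
$W_e(\tau)$.
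\end{itemize}
At the end of Phase~1 the queue lies in an interval $Q$ between the
heights of $B_0$ and those of $Z_0$. No $v$-strand has moved.

\medskip\noindent\textbf{Phase 2.}
Treat the units in order. For each unit:
\begin{enumerate}
\item Move $j$ to $-\frac12$, move $z$ to $-H(z)$, wiggle $j$, and move
$i$ to $-\frac14$.
\item Run the root of $T^-$. Then move each strand $a=a(\lambda,\tau)$
with $\lambda$ in $T^-$ to $-H(a)$, in order of entry.
\item Wiggle $i$, and repeat the previous step with $T^+$.
\item Move $i$ to $-H(i)$, and then $j$ to $-H(j)$.
\end{enumerate}
At each slot $\lambda$ of the unit, interrupt the run to do the
following.
\begin{itemize}
\item \textbf{Fall}: Add the strands $v(\,\cdot\,,\lambda,\cdot\,)$ to
the queue, in the order $\prec$. Each one moves down into $Q$, to the
place that keeps the queue sorted by $\prec$ from bottom to top.
\item \textbf{Enter}: Move the strands $v(\lambda,\nu,\cdot\,)$ into
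$(0,2^{-17})$, in increasing order of $\nu$. Then move the strands
$a(\lambda,\cdot\,)$ into $(\frac18,\frac14)$. Ties are broken by the
order of $\tau$. Each strand stops above those already in its interval.
\item \textbf{Exit}: Move each strand $v=v(\lambda,\cdot\,,\cdot\,)$ to
$-H(v)$, in order of entry.
\end{itemize}

\begin{example}
Follow $v=v(\lambda,\nu,\tau')\in W_e(\tau')$ and $a=a(\lambda,\tau)$.
At slot $\tau'$ of $B_e$, the strand $v$ is passed by $y_e(\tau')$ and
then by the queue. At slot $\tau$ of $B_0$, the strand $a$ is passed by
$y_0(\tau)$ and joins the queue. At slot $\nu$, the strand $v$ falls
into the queue and passes $a$, because $v\prec a$. At slot $\lambda$,
first $v$ enters, then $a$ enters, and then $v$ exits. Finally $a$ exits
after the tree containing $\lambda$ has been run.
\end{example}

\section{Properties of the construction}
We first check that the construction gives a reduced word. Then we show
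that applying it twice leaves no room for a filling.

\begin{lemma}
\label{L:reduced}
The motion $\Con(B)$ is reduced.
\end{lemma}
\begin{proof}
We verify \eqref{E:criterion}. Note that $|s|\le H(s)$ at all times. Two
strands of the same $B_e$ cause no trouble since $B$ is reduced.

Consider $y=y_e(\tau)$. It moves once, and no strand of smaller height
can pass it. When it moves, each strand of greater height is either
above it or at its final position. So $y$ passes none of them.

Next let $s$ be in $B_e$, and let $u$ be outside $B_e$ and not of the
form $y_e(\tau)$. If $H(u)<H(s)$, then $u$ does not move until $s$ is at
$-H(s)$. If $H(u)>H(s)$, then throughout $B_e$ the strand $u$ is above
the interval of $B_e$ or at its final position. In both cases the strand
of smaller height does not pass the other.

It remains to treat late strands $s\prec u$. We claim that $u$ does not
pass $s$ before $s$ enters. Only two kinds of step could violate this.
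\begin{itemize}
\item \textbf{Lower}: A member of the queue passes only members that are
later in $\prec$ and, if $e\ne0$, strands of $W_e(\tau)$. For $e=23$ the
queue is $X_3$, and these strands enter during a unit of level 2. For
$e=12,13$ the queue is $X_3\cup X_2$, and they enter during the unit of
level 1. So they too are later.
\item \textbf{Fall}: A $v$-strand passes later members of the queue, and
possibly some $v$-strands that have not yet fallen. Those of its own
type are later, because $\lambda$ increases weakly with $\nu$. A strand
of type $23$ precedes all strands of types $12$ and $13$. When a strand
of type $12$ falls, all strands of type $13$ have fallen. By
\eqref{E:heights} there are no other possibilities.
\end{itemize}
This proves the claim. After $s$ has entered, $u$ passes $s$ only in one
of three situations: $s$ is at its final position; $u$ is a descendant
of $s$; or $s$ is an $a$-strand resting in $(\frac18,\frac14)$ and $u$
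is a tree vertex or a $v$-strand. In each of them $H(s)<H(u)$, and $s$
does not move again before $u$ reaches $-H(u)$. Thus $u$ never passes an
$s$ of greater height. If instead $H(s)<H(u)$, then $s$ starts below
$u$, and it cannot pass $u$ after being passed by it.
\end{proof}

The strands $j$, $i$ and the internal tree vertices of each unit are
wigglers. For a slot $\lambda$ of $T^\eta$, the strand $a(\lambda,\tau)$
lies in $A^+(j)$ and in $A^\eta(i)$. The strand $v(\lambda,\nu,\tau)$ is
a descendant of every ancestor of the leaf of $\lambda$. Wigglers of
$B_e$ remain wigglers, and $y_e(\tau)$ is a descendant of every ancestor
of the leaf of $\tau$.

From now on, chains consist of vertices of a single copy of $T$. By a
\textit{slot of a chain} we mean the slot of any leaf below its last
member.

\begin{lemma}
\label{L:greedy}
In any filling of $\Con(B)$, every copy of $T$ contains a chain of some
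color.
\end{lemma}
\begin{proof}
Walk from the root to a leaf. If the current vertex is the $m$-th of its
color on the walk, go right when $m\in\{1,5\}$ and left otherwise. The
walk meets $15$ internal vertices, so some color occurs eight times. The
first eight vertices of that color form a chain.
\end{proof}

\begin{proposition}
\label{P:missing}
In any filling of $\Con(B)$ there is a color $c$ such that some unit
contains a chain of color $c$, but one of the copies $B_e$ does not.
\end{proposition}
\begin{proof}
In each unit choose $\eta$ with $\eta\,\sigma(i)=-\sigma(j)$. Choose a
chain of some color in $T^\eta$, and a slot of this chain. Consider
three units: the unit of level 1, the unit of level 2 indexed by its
chosen slot, and the unit of level 3 indexed by the chosen slot of the
latter. Two of the three chosen chains have the same color $c$. Call
them $(n_l)$ and $(n'_l)$, with chosen slots $\lambda$ and $\nu$, so
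that $\nu$ guards $\lambda$. Let $e$ be the type of $(\lambda,\nu)$.

Suppose that $B_0$ and $B_e$ contain chains $(d_l)$ and $(d'_l)$ of
color $c$, with slots $\tau$ and $\tau'$. We derive a contradiction.
Reversing all colors preserves the condition on $\eta$, so by
Remark~\ref{R:symmetry} we may assume $c=+$. Put
\[
a=a(\lambda,\tau),\qquad v=v(\lambda,\nu,\tau'),\qquad
k=d_5+d_6,\qquad k'=d'_5+d'_6.
\]
Let $j,i,\eta$ refer to the unit containing $\lambda$. One of
$\sigma(j)$ and $\eta\,\sigma(i)$ is $+$; let $b$ be the corresponding
strand $j$ or $i$. Put $P=[b,a]$. By Lemma~\ref{L:color}(b),
\begin{align}
\label{E:at P}
\text{every strand that exits before $b$ enters is negative at $P$.}
\end{align}
Let $\tilde b$ be whichever of $\pm b$ is positive while $T^\eta$ is
run.

\medskip\noindent\textbf{Step 1: $v>0$ at $P$.}
We apply Proposition~\ref{P:key} to $(d_l)$ and $(n_l)$, with
$y=y_0(\tau)$, $w=a$, and this $b$. Condition (K1) holds because $a$
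still rests at $H(a)<H(y)$ when $y$ drops, and $b$ rests below the
interval of $B_0$ during Phase~1. Condition (K2) holds because
$n_3,n_4\prec a$, and all three are in the sorted queue after slot
$\tau$. Condition (K3) holds because $n_3,n_4$ have greater height than
$y$ and are above $y$ when it drops. Condition (K4) holds because $a$
stays in $Q$ until slot $\lambda$. We obtain a point $O$ with
\[
k>0,\qquad a-\tilde b<0,\qquad n_5+n_6>0.
\]
The four roots
\[
k,\qquad a-\tilde b,\qquad v+\tilde b,\qquad n_5+n_6
\]
vanish in this order: in Phase~1, at the entry of $a$, at the exit of
$v$, and at the exit of $n_6$. At $[n_5,n_6]$ we have $k<0$,
$\tilde b>0$ and $v>0$ by Lemma~\ref{L:color}. So
Lemma~\ref{L:triangle}, for the first, third and fourth roots, gives
$v+\tilde b>0$ at $O$. The first three roots therefore have signs
$(+,-,+)$ at $O$. At $P$ we have $k<0$ by \eqref{E:at P}, and
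$a=\tilde b=0$. Another use of Lemma~\ref{L:triangle} gives $v>0$ at
$P$.

\medskip\noindent\textbf{Step 2: the contradiction.}
We apply Proposition~\ref{P:key} to $(d'_l)$ and $(n'_l)$, with
$y=y_e(\tau')$, $w=v$, and with $a$ in the role of $b$. Condition (K1)
holds because $H(v)<H(y)$, and $a$ rests below the interval of $B_e$
while $B_e$ is performed. The strands $n'_3,n'_4$ are higher than $Z_e$
and belong to the queue during $B_e$. So they are above $y$ when it
drops, and they pass $v$ immediately afterwards. This gives (K2) and
(K3). Condition (K4) holds because $v$ rests at $H(v)$ until slot $\nu$.
We obtain a point at which the roots
\[
k',\qquad v-a,\qquad n'_5+n'_6
\]
have signs $(+,-,+)$. These roots vanish in this order: in Phase~1, at
the fall of $v$, and at the exit of $n'_6$. At $P$ their signs are
$(-,+,-)$, by \eqref{E:at P} and Step~1. This contradicts
Lemma~\ref{L:triangle}.
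\end{proof}

\begin{theorem}
\label{T:no filling}
The reduced motion $\Con(\Con(T))$ has no filling.
\end{theorem}
\begin{proof}
First consider a filling of $\Con(T)$, and let $c$ and $B_e$ be as in
Proposition~\ref{P:missing}. Here $B_e$ is a copy of $T$. By
Lemma~\ref{L:greedy} it contains a chain of color $-c$. So every filling
of $\Con(T)$ has chains of both colors.

Now let $B=\Con(T)$ and suppose $\Con(B)$ has a filling. Keep only the
coordinates of one copy $B_e$ and undo the rescaling. The result is a
filling of $B$. The colors are unchanged, since a color depends only on
how the zero set of one coordinate pairs its endpoints. Hence every
$B_e$ contains chains of both colors. This contradicts
Proposition~\ref{P:missing}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $n_0$ be the number of strands of $\Con(\Con(T))$. There are
$1+2^{16}+2^{32}$ units in $\Con(B)$. Together they have fewer than
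$2^{50}$ strands and fewer than $2^{49}$ slots. For each $\tau$ the four
sets $W_e(\tau)$ have fewer than $2^{50}$ members in all. So if $B$ has
$m$ strands and $t$ slots, then $\Con(B)$ has at most $4m+2^{52}t$
strands and at most $2^{49}+4t$ slots. Thus $\Con(T)$ has fewer than
$2^{68}$ strands and fewer than $2^{50}$ slots, and $n_0<2^{103}$.

Let $r_0$ be the gallery of $\Con(\Con(T))$. By Lemma~\ref{L:filling}
and Theorem~\ref{T:no filling}, every path from $r_0$ to $-r_0$ uses
some flat more than once. By \S\ref{SS:graphs} it uses that flat at
least three times.

Given $n$, rescale $\lfloor n/n_0\rfloor$ copies of $\Con(\Con(T))$ into
disjoint intervals of heights, and give the remaining strands greater
heights. Move each of these remaining strands straight to its final
position. Then perform the copies one after another. This motion is
reduced by \eqref{E:criterion}. Let $r$ be its gallery, and consider any
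path from $r$ to $-r$.

The roots that involve only strands of one copy are closed under taking
linear spans within the root system. So each braid move either leaves
their order unchanged or is a braid move for that copy. The path
therefore induces a path from $r_0$ to $-r_0$ for each copy, and it uses
some flat of each copy at least three times. Different copies have
different flats, and every flat is used at least once. Hence the path
has length at least $|L_2(D_n)|+2\lfloor n/n_0\rfloor$.
\end{proof}

\end{document}
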